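\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Donsker's theorem in adapted Wasserstein distance]{The exact rate of Donsker's theorem in adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adapted optimal transport, Donsker's theorem, Koml\'os-Major-Tusn\'ady approximation, Knothe-Rosenblatt, look-ahead}

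\begin{document}

\begin{abstract}
We determine the order of the adapted Wasserstein distance, under the uniform norm, between Brownian motion and a scaled random walk with $n$ bounded steps. It is $n^{-1/2}\log n$ if the steps have zero third moment, and $n^{-2/5}$ otherwise. This follows from a sharp Koml\'os-Major-Tusn\'ady theorem for couplings with limited look-ahead.
\end{abstract}

\maketitle

\section{Introduction}
{\it Adapted optimal transport} compares stochastic processes through couplings which respect the order in which information arrives; see \cite{BBBE20, BBLZ17} for the theory in discrete time. In continuous time this constraint is too rigid for limit theorems, since the only bicausal coupling of a random walk and a Brownian motion is the independent one. Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ25} therefore let each process look ahead into the other by a time $\varepsilon$, and add $\varepsilon$ to the transport cost. The resulting {\it adapted Wasserstein distance} $\AW_p$, recalled in Section \ref{sec:lookahead}, is one in which Donsker's theorem holds.

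For the usual Wasserstein distance $\cW_p$ on path space, the rate in Donsker's theorem is $n^{-1/2}\log n$, by the theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT75, KMT76}. Their coupling looks ahead by a fixed fraction of the time horizon. By applying it on short blocks, it was shown in \cite[Section 7]{BBPSZ25} that the simple symmetric random walk converges in $\AW_1$ at the rate $O(n^{-1/3}\log n)$. We are not aware of a better bound. Explicit values of adapted distances are available for Gaussian processes \cite{AHP24, GW24, GW26, JL25}, and the recent papers \cite{HY26} and \cite{JL26} treat, respectively, the quantization of diffusions and the stability of causal transport under small time shifts. In this paper we find the exact rate for every bounded step distribution. It turns out to depend on the third moment.

\begin{theorem} \label{thm:main}
Let $\xi_1, \xi_2, \ldots$ be bounded i.i.d.~random variables with mean $0$ and variance $1$, and let $\kappa = \bE \xi_1^3$. Let $\mu_n$ be the law of $(n^{-1/2} \sum_{i \leq nt} \xi_i)_{0 \leq t \leq 1}$ and let $\nu$ be the Wiener measure. Equip the paths with the uniform norm. Then, for every $p \in [1, \infty)$, as $n \to \infty$,
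\begin{equation} \label{eqn:main}
\AW_p(\mu_n, \nu) \asymp
\begin{cases}
n^{-1/2} \log n, & \text{if } \kappa = 0,\\
n^{-2/5}, & \text{if } \kappa \neq 0.
\end{cases}
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants which depend only on $p$ and the law of $\xi_1$. (See Remark \ref{rmk:extensions} for other metrics and for unbounded steps.)
\end{theorem}

Thus adaptedness costs only a constant factor when $\kappa = 0$, and a power of $n$ when $\kappa \neq 0$. We deduce Theorem \ref{thm:main} from Theorem \ref{thm:tradeoff}, which gives the best accuracy for a prescribed look-ahead.

Our proof shares a tool with the method of Gunasingam and Wong \cite{GW24}. They write Gaussian processes in terms of their innovations and couple these one at a time by monotone maps. Their cost-to-go splits into a term in the conditional means and a term in the conditional covariances, and the latter is deterministic. We apply such monotone couplings to the sums of the walk over long blocks, which are nearly Gaussian. The new feature is that with look-ahead the conditional variances may be random, and a random variance can carry a third moment. After the estimates of Section \ref{sec:KR}, we use this in Section \ref{sec:blocks} to couple the block sums, and we fill in the blocks in Section \ref{sec:upper}. In Section \ref{sec:lower} we follow the conditional means and variances under an arbitrary coupling and obtain the matching lower bound. Sections \ref{sec:examples} and \ref{sec:conclusion} contain examples and open questions.

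\section{Couplings with look-ahead} \label{sec:lookahead}
Let $S(t) = \sum_{i \leq t} \xi_i$ for $t \geq 0$, where $|\xi_i| \leq K$, and let $B$ be a standard Brownian motion. Both carry their completed natural filtrations, which are right-continuous. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and $x_{i:j} = (x_i, \ldots, x_j)$. Unless stated otherwise, the positive constants $c, C$ and those implicit in $\lesssim$ depend only on $p$ and the law of $\xi_1$, and $n$ is sufficiently large.

\begin{definition}[Look-ahead]
A coupling of $S|_{[0,n]}$ and $B|_{[0,n]}$ has look-ahead $k \geq 0$ if, whenever $0 \leq t \leq n - k$, the path $B|_{[0,t]}$ is conditionally independent of $S|_{[0,n]}$ given $S|_{[0,t+k]}$, and the same holds with $S$ and $B$ interchanged. We let
\[
\cE_p(n, k) = \inf \Big\| \sup_{0 \leq t \leq n} |S(t) - B(t)| \Big\|_p,
\]
where the infimum is over the couplings with look-ahead $k$.
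\end{definition}

After rescaling, these are the {\it $\varepsilon$-bicausal couplings} of \cite{BBPSZ25} with $\varepsilon = k/n$. So the adapted Wasserstein distance of \cite{BBPSZ25}, with the uniform norm as the path metric, is
\begin{equation} \label{eqn:AW}
\AW_p(\mu_n, \nu) = \inf_{0 < k \leq n} \left\{ \frac{k}{n} + \frac{\cE_p(n,k)}{\sqrt{n}} \right\}.
\end{equation}
Note that $\cE_p(n,k)$ is non-increasing in $k$ and that $\cE_p(n,n) = \sqrt{n}\, \cW_p(\mu_n, \nu)$.

\begin{theorem}[KMT approximation with look-ahead] \label{thm:tradeoff}
In the setting of Theorem \ref{thm:main}, the following estimates hold uniformly in $k$.
\begin{itemize}
\item[(i)] If $\kappa = 0$, then $\cE_p(n,k) \asymp \log n$ for $n^{1/2} \leq k \leq n$.
\item[(ii)] If $\kappa \neq 0$, then $\cE_p(n,k) \asymp \log n + (n/k)^{1/4}$ for $n^{3/5} \leq k \leq n$.
\end{itemize}
In both cases the lower bound holds for all $1 \leq k \leq n$.
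\end{theorem}

By monotonicity in $p$, we may take $p \geq 2$ for the upper bounds (Sections \ref{sec:KR}--\ref{sec:upper}) and $p = 1$ for the lower bounds (Section \ref{sec:lower}).

We also need look-ahead in discrete time. Let $X = (X_j)_{j \geq 1}$ and $Y = (Y_j)_{j \geq 1}$ be i.i.d.~sequences, finite or infinite, with values in Polish spaces. A coupling $(X,Y)$ has {\it look-ahead $l$} if for every $j$ the vector $Y_{1:j}$ is conditionally independent of $X$ given $X_{1:(j+l)}$, and vice versa. Since the terms of each sequence are independent, this is equivalent to
\begin{equation} \label{eqn:lookahead}
(X_i)_{i > j + l} \text{ is independent of } (X_{1:(j+l)}, Y_{1:j}) \text{ for every } j,
\end{equation}
together with the same condition with $X$ and $Y$ interchanged. The usual gluing argument (see \cite{BBPSZ25}) takes the following form.

\begin{lemma}[Composition] \label{lem:composition}
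Suppose $(X,Y)$ has look-ahead $l$, $(Y,Z)$ has look-ahead $l'$, and $X$ and $Z$ are conditionally independent given $Y$. Then $(X,Z)$ has look-ahead $l + l'$.
\end{lemma}
\begin{proof}
For bounded Borel $f$, the variable $\bE[f(Z_{1:j})|X,Y] = \bE[f(Z_{1:j})|Y]$ is a function of $Y_{1:(j+l')}$. Its conditional expectation given $X$ is therefore a function of $X_{1:(j+l'+l)}$. The other direction is symmetric.
\end{proof}

\section{The Knothe-Rosenblatt coupling near a Gaussian law} \label{sec:KR}
Let $\lambda, \lambda'$ be laws on $\R$ with finite $p$-th moments, where $\lambda$ is atomless. The {\it monotone map} from $\lambda$ to $\lambda'$ is $F_{\lambda'}^{-1} \circ F_{\lambda}$, where $F$ denotes the distribution function. It attains $\cW_p(\lambda, \lambda')$. Applying it to successive conditional laws gives the {\it Knothe-Rosenblatt coupling} \cite{BBLZ17, GW24, R85}. We use it because its errors add up in quadrature. For a real sequence $x$, put
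\[
|x|_m = \max_{1 \leq j \leq m} |x_1 + \cdots + x_j|, \quad \text{so that} \quad \max_{1 \leq j \leq m} |x_j| \leq 2|x|_m.
\]

\begin{lemma}[Coupling of innovations] \label{lem:KR}
Let $(Z_j)_{j \geq 1}$ be adapted to $(\cF_j)_{j \geq 0}$, and suppose that the conditional law $\pi_j$ of $Z_j$ given $\cF_{j-1}$ is atomless. Let $\lambda$ be a centered law with finite $p$-th moment, and let $Y_j$ be the image of $Z_j$ under the monotone map from $\pi_j$ to $\lambda$. Then $Y_j$ is $\cF_j$-measurable, is independent of $\cF_{j-1}$ and has law $\lambda$.

Suppose further that $\bE \cW_p^p(\pi_j, \lambda) \leq \eta^p$ for all $j$, and that the variables $\bE[Z_j|\cF_{j-1}]$ are independent and centered (for example, zero). Then $\big\| |Z - Y|_m \big\|_p \lesssim \sqrt{m}\, \eta$.
\end{lemma}
\begin{proof}
The conditional law of $Y_j$ given $\cF_{j-1}$ is $\lambda$, which proves the first claim. We have $\|Z_j - Y_j\|_p \leq \eta$ and $\bE[Z_j - Y_j|\cF_{j-1}] = \bE[Z_j|\cF_{j-1}]$. Hence $Z - Y$ is the sum of a martingale difference sequence and an independent centered sequence, each bounded by $2\eta$ in $L^p$. Apply the Burkholder-Davis-Gundy inequality to both.
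\end{proof}

Let $\gamma = \mathcal{N}(0,1)$, with density $\varphi$ and distribution function $\Phi$, and let $H_i = (-1)^i \varphi^{(i)}/\varphi$ be the Hermite polynomials. For $|\beta| \leq 1/4$ define
\[
\gamma_\beta = \Big( 1 + \beta H_3 + \tfrac{1}{2} \beta^2 (H_3^2 - 6) \Big) \gamma.
\]
Since $\int H_3^2 \, \dd\gamma = 6$ and $1 + y + y^2/2 \geq 1/2$, this is a centered probability measure with $\gamma_\beta \geq \gamma/4$. It serves as a positive version of the first Edgeworth approximation.

We recall two standard bounds. By \cite[Theorem 6.15]{V09},
\begin{equation} \label{eqn:TV}
\cW_p^p(\lambda, \lambda') \leq 2^{p-1} \int |x|^p \, \dd|\lambda - \lambda'|.
\end{equation}
By \cite[Theorem 8.3.1]{AGS08}, if a weakly continuous curve of laws solves the continuity equation $\partial_s \lambda_s + \partial_x (v_s \lambda_s) = 0$, then
\begin{equation} \label{eqn:BB}
\cW_p(\lambda_0, \lambda_T) \leq \int_0^T \|v_s\|_{L^p(\lambda_s)} \, \dd s.
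\end{equation}
Below we apply \eqref{eqn:BB} along a linear interpolation, as in \cite{P18}.

\begin{lemma} \label{lem:perturbation}
Let $\lambda$ be a probability measure on $\R$.
\begin{itemize}
\item[(i)] Suppose $\lambda = (1 + \beta H_3 + e)\gamma + r$, where $|\beta| \leq 1/4$, $\|e\|_{L^{2p}(\gamma)} \leq \eta$, and $r$ is a signed measure with $\int (1 + |x|^p) \, \dd|r| \leq \eta^p$. Then $\cW_p(\lambda, \gamma_\beta) \lesssim \eta + \beta^2$.
\item[(ii)] If $|\dd\lambda/\dd\gamma - 1| \leq \eta \leq 1/4$, then the monotone map from $\lambda$ to $\gamma$ moves each point by at most $8\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Changing $e$ and replacing $\eta$ by $\eta + C\beta^2$, we may assume $\lambda = \gamma_\beta + e\gamma + r$. Let $e_1 = e \one_{\{|e| \leq 1/16\}}$, $e_2 = e - e_1$ and $\bar{e} = \int e_1 \, \dd\gamma$. Then $\lambda' = \gamma_\beta + (e_1 - \bar{e})\gamma$ is a probability measure and $\lambda' \geq \gamma/8$. Since $|e_2| \leq 16^{p-1}|e|^p$, the Cauchy-Schwarz inequality gives $\int (1 + |x|^p)|e_2| \, \dd\gamma \lesssim \eta^p$. Comparing total masses gives $|\bar{e}| = |\int e_2 \, \dd\gamma + r(\R)| \lesssim \eta^p$. So $\cW_p(\lambda, \lambda') \lesssim \eta$ by \eqref{eqn:TV}.

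Let $G(x) = \int_{-\infty}^x (e_1 - \bar{e}) \, \dd\gamma$. As $G(+\infty) = 0$, H\"older's inequality yields
\[
|G(x)| \leq 2\eta\, \Phi(-|x|)^{1 - 1/(2p)} \lesssim \eta\, \varphi(x)^{1 - 1/(2p)}.
\]
The curve $(1-s)\gamma_\beta + s\lambda'$ has densities $f_s \geq \varphi/8$ and velocities $v_s = -G/f_s$. Thus $\int |v_s|^p f_s \, \dd x \lesssim \eta^p \int \varphi^{1/2} \, \dd x$, and $\cW_p(\gamma_\beta, \lambda') \lesssim \eta$ by \eqref{eqn:BB}.

(ii) By symmetry consider $x \leq 0$, and let $y$ be its image. Then $|\Phi(y)/\Phi(x) - 1| \leq \eta$, so $y \leq 1$ and $|\log \Phi(y) - \log \Phi(x)| \leq 2\eta$. Finally, $(\log \Phi)' \geq 1/4$ on $(-\infty, 1]$.
\end{proof}

\section{Coupling the block sums} \label{sec:blocks}
We pass from the block sums to Gaussian variables in two steps. The first one deals with the fact that the block sums may be singular, for example lattice valued. We add a small noise which telescopes, in the spirit of dithering in signal processing \cite{GS93}. The noise is slightly correlated with the next block, so that removing it one step later has no first order effect on the conditional law.

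\begin{proposition}[Smoothing] \label{prop:smoothing}
Let $b$ be an integer with $\sqrt{n}/6 \leq b \leq n$, let $m \leq n$, and put $\beta = \kappa/(6\sqrt{b})$. Let $P$ be the law of $S(b)/\sqrt{b}$. There is a coupling with look-ahead $1$ of i.i.d.~sequences $X_j \sim P$ and $Y_j \sim \gamma_\beta$ such that
\[
\big\| |X - Y|_m \big\|_p \lesssim \Big( \frac{1}{\sqrt{b}} + \frac{\sqrt{m}}{b} \Big) \log n.
\]
\end{proposition}
\begin{proof}
Let $t = A (\log n)/b$, where the constant $A \geq 1$ is chosen below. Note that $1/n \leq 1/b \leq t \leq 1$. Define
\[
\chi_0(d) = d \one_{\{|d| \leq b^{-1/4}\}}, \qquad \chi_1(x) = x \one_{\{|x| \leq b^{1/8}\}} - \int_{|y| \leq b^{1/8}} y \, P(\dd y).
\]
Let $(d_{j-1}, X_j)$, $j \geq 1$, be i.i.d.~pairs with density $1 + \chi_0(d)\chi_1(x)$ with respect to $\mathcal{N}(0,t) \otimes P$. This density is positive for large $n$. Since $\chi_0$ and $\chi_1$ are centered, the marginals are $\mathcal{N}(0,t)$ and $P$. Put
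\[
Z_j = X_j + d_j - d_{j-1}, \qquad \cF_j = \sigma(X_{1:j}, d_{0:j}).
\]
Given $\cF_{j-1}$, with $d = d_{j-1}$, the law of $Z_j$ is
\[
\pi^d = \big[ (1 + \chi_0(d) \chi_1) P \big] * \mathcal{N}(-d, t).
\]
Its mean is an odd function of $d$, so the variables $\bE[Z_j|\cF_{j-1}]$ are i.i.d.~and centered.

Define $Y$ by Lemma \ref{lem:KR} with $\lambda = \gamma_\beta$. The vector $(X_{1:(j+1)}, Y_{1:j})$ is a function of the first $j+1$ pairs, and $(Y_i)_{i > j+1}$ is independent of $\cF_{j+1}$. By \eqref{eqn:lookahead}, $(X,Y)$ has look-ahead $1$. We claim that
\begin{equation} \label{eqn:smoothing.claim}
\cW_p(\pi^d, \gamma_\beta) \lesssim t + d^2 \quad \text{for } |d| \leq b^{-1/4}.
\end{equation}
For the other values of $d$ the distance is $O(1 + |d|)$, and under $\mathcal{N}(0,t)$ these values have probability smaller than any power of $1/n$. So \eqref{eqn:smoothing.claim} and Lemma \ref{lem:KR} give $\| |Z - Y|_m \|_p \lesssim \sqrt{m}\, t$. Also $|X - Z|_m \leq 2\max_{0 \leq j \leq m}|d_j|$, which has $L^p$-norm $O(\sqrt{t \log n})$. These two bounds give the proposition.

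It remains to prove \eqref{eqn:smoothing.claim}. Fix $|d| \leq b^{-1/4}$ and consider the signed measure
\[
\tilde{\pi} = [(1 + d \cdot x)P(\dd x)] * \mathcal{N}(-d,t).
\]
Each moment of $P$ is bounded uniformly in $b$, and $b^{1/8} \gtrsim n^{1/16}$. Hence
\begin{equation} \label{eqn:untruncate}
\int (1 + |x|^p) \, \dd|\pi^d - \tilde{\pi}| \lesssim n^{-p}.
\end{equation}
Let $\epsilon = b^{-1/2}$ and $M(w) = \bE e^{w\xi_1}$. With $z = \mathrm{i}\omega$, the Fourier transform of $\tilde{\pi}$ is
\[
f(\omega) = e^{-dz + tz^2/2} M(\epsilon z)^{b-1} \big( M(\epsilon z) + d \epsilon^{-1} M'(\epsilon z) \big).
\]

Put $N = 2p + 1$. Choose $c_0 > 0$ such that $|M(\mathrm{i}u)| \leq e^{-u^2/3}$ for $|u| \leq c_0$. Then $|f(\omega)|$ is at most $2\sqrt{b}\, e^{-\omega^2/4}$ for $|\omega| \leq c_0 \sqrt{b}$, and at most $2\sqrt{b}\, n^{-Ac_0^2/4} e^{-t\omega^2/4}$ otherwise. Taking $Ac_0^2/4 \geq N + 1$, we get
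\begin{equation} \label{eqn:high.frequency}
\int_{|\omega| > \log n} |f(\omega)| \, \dd\omega \lesssim n^{-N}.
\end{equation}

Near $0$ we have $\log M(w) = w^2/2 + w^3 \Lambda_1(w)$ and $M'(w)/M(w) = w + w^2\Lambda_2(w)$, where $\Lambda_1, \Lambda_2$ are analytic and $\Lambda_1(0) = \kappa/6$. For $|\omega| \leq \log n$, the variables
\[
(w_1, w_2, w_3, w_4) = (dz, \ tz^2, \ \epsilon z, \ \epsilon z^3)
\]
are $O(n^{-1/9})$, and
\[
e^{\omega^2/2} f(\omega) = \exp\big( -w_1 + \tfrac{1}{2} w_2 + w_4 \Lambda_1(w_3) \big) \big( 1 + w_1 + w_1 w_3 \Lambda_2(w_3) \big).
\]
The right hand side is a fixed analytic function of $(w_1, \ldots, w_4)$. The terms linear in $w_1$ cancel, so its Taylor series begins with $1 + \frac{1}{2} w_2 + \frac{\kappa}{6} w_4$. Each monomial of degree at least two is a power of $z$ times a coefficient which is $O(d^2 + t^2 + \epsilon^2) = O(t + d^2)$. Expanding to order $\lceil 9N \rceil$, we obtain
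\begin{equation} \label{eqn:low.frequency}
f(\omega) = e^{-\omega^2/2} \Big( 1 + \beta z^3 + \sum_{i \leq C} q_i z^i + O(n^{-N}) \Big), \qquad |\omega| \leq \log n,
\end{equation}
with real coefficients $q_i = O(t + d^2)$.

The Fourier transform of $H_i \gamma$ is $z^i e^{-\omega^2/2}$. Let $e = \sum_i q_i H_i$, so that $\|e\|_{L^{2p}(\gamma)} \lesssim t + d^2$. By \eqref{eqn:high.frequency}, \eqref{eqn:low.frequency} and Fourier inversion, the measure $r = \tilde{\pi} - (1 + \beta H_3 + e)\gamma$ has a density which is $O(n^{-N})$ uniformly on $\R$. Moreover $\int |x|^{2p} \, \dd|r| \lesssim 1$. Splitting at $|x| = n$ gives $\int (1 + |x|^p) \, \dd|r| \lesssim n^{-p} \leq t^p$. Now \eqref{eqn:smoothing.claim} follows from \eqref{eqn:untruncate} and Lemma \ref{lem:perturbation}(i).
\end{proof}

If $\kappa = 0$, then $Y$ is already Gaussian. Otherwise, mapping each $Y_j$ separately to a Gaussian variable creates an error of order $|\beta| m^{1/2}$. The second step reduces the exponent of $m$ to $1/4$, up to a second order term. The variables $g_j$ below will describe the midpoints of the blocks.

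\begin{proposition}[Removal of skewness] \label{prop:skewness}
There is $c > 0$, depending only on $p$, with the following property. If $\alpha := |\beta| m^{1/4} \in (0, c]$, then there is a coupling with look-ahead $1$ of i.i.d.~sequences $(Y_j, g_j) \sim \gamma_\beta \otimes \gamma$ and $(Y_j', g_j') \sim \gamma \otimes \gamma$ such that
\[
\Big\| |Y - Y'|_m + \max_{j \leq m} |g_j - g_j'| \Big\|_p \lesssim |\beta| m^{1/4} + \beta^2 m.
\]
\end{proposition}

The idea is to build one sequence $U_1, V_1, U_2, V_2, \ldots$ and to group it into pairs in two ways. We transfer a random amount of variance from $U_{j+1}$ to $V_j$. This leaves $V_j + U_{j+1}$ Gaussian to first order. If the amount is correlated with $U_j$, then $U_j + V_j$ is skewed.

Let $\varphi_v$ be the density of $\mathcal{N}(0,v)$. With $a = 1/(4p)$, define
\[
\psi = \varphi_{1-a}''/\varphi, \qquad h = -2^{3/2} \varphi_{1+a}'/\varphi, \qquad \lambda_\theta = (1 + \theta\psi)\gamma.
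\]
The function $\psi$ is bounded and even, and $\int \psi \, \dd\gamma = 0$. We assume $\alpha \|\psi\|_\infty \leq 1/2$, so that $\lambda_\theta$ is a symmetric probability measure for $|\theta| \leq \alpha$. The function $h$ is a multiple of $x \exp(\frac{ax^2}{2(1+a)})$, so it is odd and belongs to $L^{4p}(\gamma)$. Since $(h\varphi) * (\psi\varphi) = -2^{3/2}\varphi_2'''$, for $(u,v) \sim \gamma \otimes \gamma$ and $s = (u+v)/\sqrt{2}$ we have
\begin{equation} \label{eqn:factorization}
\bE[h(u)\psi(v) \,|\, s] = H_3(s).
\end{equation}

The transferred amount should follow a random walk with steps $\beta h(U_j)$, but it must also stay small. The next lemma reconciles these requirements. It is a discrete relative of the pursuit of a Brownian motion within a band, studied by Lifshits and Setterqvist \cite{LS15}.

\begin{lemma}[Confinement] \label{lem:confinement}
There are a law $\rho$ on $[-\alpha, \alpha]$ and a Borel map $\Theta: [-\alpha,\alpha] \times \R \to [-\alpha,\alpha]$ such that, if $(\theta, U) \sim \rho(\dd\theta)\lambda_{-\theta}(\dd u)$, then $\Theta(\theta, U) \sim \rho$ and
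\[
\|r(\theta, U)\|_{2p} \lesssim \beta^2/\alpha, \quad \text{where} \quad r(\theta, u) = \Theta(\theta, u) - \theta - \beta h(u).
\]
\end{lemma}
\begin{proof}
Put $q = 2p$. Let $f$ be a probability density, supported in $[-1,1]$, such that $f^{1/q}$ is $L$-Lipschitz on $\R$. For $s \geq 0$ put $f_s(x) = \frac{1}{2}(f(x-s) + f(x+s))$. This curve solves the continuity equation with velocity $v_s(x) = (f(x-s) - f(x+s))/(2f_s(x))$. By the mean value theorem,
\[
|f(x-s) - f(x+s)| \leq 2qLs \, (2f_s(x))^{1 - 1/q}.
\]
So $|v_s|^q f_s \lesssim (Ls)^q$ on the support of $f_s$, which has length at most $4$. From \eqref{eqn:BB},
\begin{equation} \label{eqn:two.point}
\cW_q(f, f_s) \lesssim L s^2.
\end{equation}

Let $\rho$ have density proportional to $(1 - |\theta|/\alpha)_+^q$. Since $\rho$ is symmetric, $U \sim \gamma$. Given $|U| = u$, the sign of $U$ is fair and independent of $\theta$, and $\theta/\alpha$ has density
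\[
\tfrac{q+1}{2} (1 - |x|)_+^q \, (1 - \alpha x \psi(u)).
\]
The $q$-th root of this density is Lipschitz, uniformly in $u$ and $\alpha$. Apply \eqref{eqn:two.point} with $s = |\beta h(u)|/\alpha$, and integrate over $u$ using the joint convexity of $\cW_q^q$. We find that the law of $\theta + \beta h(U)$ is within $\cW_q$-distance $C\beta^2 \|h^2\|_{L^q(\gamma)}/\alpha$ of $\rho$. This law is atomless, and we let $\Theta(\theta, u)$ be the image of $\theta + \beta h(u)$ under the monotone map from it to $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:skewness}]
Take $\theta_0 \sim \rho$. For $j \geq 1$, define successively, each time conditionally on all earlier variables,
\[
U_j \sim \lambda_{-\theta_{j-1}}, \qquad \theta_j = \Theta(\theta_{j-1}, U_j), \qquad V_j \sim \lambda_{\theta_j}.
\]
By Lemma \ref{lem:confinement}, $\theta_j \sim \rho$ for all $j$. Let $\cF_j = \sigma(\theta_0, U_{1:j}, V_{1:j})$ and $\cF_j' = \cF_j \vee \sigma(U_{j+1})$. We use the orthogonal involution $\mathsf{O}(u,v) = (u+v, u-v)/\sqrt{2}$.

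{\it The first grouping.} Let $(s_j, w_j) = \mathsf{O}(U_j, V_j)$. Given $\cF_{j-1}$, with $\theta = \theta_{j-1}$, the density of $(U_j, V_j)$ with respect to $\gamma \otimes \gamma$ is
\begin{equation} \label{eqn:pair.density}
\begin{split}
&(1 - \theta\psi(u))(1 + \Theta(\theta,u)\psi(v)) \\
&\quad = 1 + \theta(\psi(v) - \psi(u)) + \beta h(u)\psi(v) + \big( r(\theta,u) - \theta\, \Theta(\theta,u)\psi(u) \big)\psi(v).
\end{split}
\end{equation}
The density of $s_j$ with respect to $\gamma$ is the conditional expectation of \eqref{eqn:pair.density}, under $\gamma \otimes \gamma$, given $(u+v)/\sqrt{2}$. The second term contributes zero by symmetry, and the third contributes $\beta H_3$ by \eqref{eqn:factorization}. So the conditional law $\pi_j$ of $s_j$ equals $(1 + \beta H_3 + e)\gamma$, where
\[
\|e\|_{L^{2p}(\gamma)} \lesssim \|r(\theta, \cdot)\|_{L^{2p}(\gamma)} + \alpha^2.
\]
Since $\gamma \leq 2\lambda_{-\theta}$ and $|\beta| \leq \alpha$, Lemmas \ref{lem:perturbation}(i) and \ref{lem:confinement} give $\bE\cW_p^p(\pi_j, \gamma_\beta) \lesssim (\beta^2/\alpha + \alpha^2)^p$. Also $\pi_j$ is centered, because every $\lambda_\theta$ is. Define $Y$ from $s = (s_j)$ by Lemma \ref{lem:KR} with $\lambda = \gamma_\beta$. Then
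\begin{equation} \label{eqn:first.grouping}
\big\| |Y - s|_m \big\|_p \lesssim \sqrt{m}\, (\beta^2/\alpha + \alpha^2) = \alpha + \beta^2 m.
\end{equation}

The density \eqref{eqn:pair.density} is $1 + O(\alpha)$ uniformly. Hence so is the density, with respect to $\gamma$, of the conditional law of $w_j$ given $\cF_{j-1}$ and $s_j$. Let $g_j$ be the image of $w_j$ under the monotone map from this law to $\gamma$. For small $c$, Lemma \ref{lem:perturbation}(ii) gives $|g_j - w_j| \lesssim \alpha$. The pair $(Y_j, g_j)$ is $\cF_j$-measurable, is independent of $\cF_{j-1}$ and has law $\gamma_\beta \otimes \gamma$.

{\it The second grouping.} Let $(s_j', w_j') = \mathsf{O}(V_j, U_{j+1})$. Given $\cF_{j-1}'$, the pair $(V_j, U_{j+1})$ has law $\lambda_{\theta_j} \otimes \lambda_{-\theta_j}$. By the same symmetry, the conditional law of $s_j'$ has density $1 + O(\alpha^2)$ with respect to $\gamma$, and it is centered. We repeat the previous construction with the filtration $(\cF_j')$ and the target $\gamma \otimes \gamma$. It yields pairs $(\hat{s}_j, \hat{w}_j) \sim \gamma \otimes \gamma$, which are $\cF_j'$-measurable and independent of $\cF_{j-1}'$, such that
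\begin{equation} \label{eqn:second.grouping}
\big\| |\hat{s} - s'|_m \big\|_p \lesssim \sqrt{m}\, \alpha^2 = \beta^2 m, \qquad |\hat{w}_j - w_j'| \lesssim \alpha.
\end{equation}
Put $(\hat{V}_j, \hat{U}_{j+1}) = \mathsf{O}(\hat{s}_j, \hat{w}_j)$, and let $\hat{U}_1$ be the image of $U_1$ under the monotone map from $\lambda_{-\theta_0}$ to $\gamma$. Then $\hat{U}_1, \hat{V}_1, \hat{U}_2, \ldots$ are i.i.d.~with law $\gamma$. Define $(Y_j', g_j') = \mathsf{O}(\hat{U}_j, \hat{V}_j)$.

{\it The error.} For $j \leq m$ we have $|\hat{U}_j - U_j| + |\hat{V}_j - V_j| \lesssim \alpha + |\hat{s} - s'|_m$. The same bound therefore holds for $|g_j' - w_j|$, and for the absolute value of
\[
\sum_{i \leq j} (Y_i' - s_i) = \frac{\hat{U}_1 - U_1}{\sqrt{2}} + \sum_{i < j} (\hat{s}_i - s_i') + \frac{\hat{V}_j - V_j}{\sqrt{2}}.
\]
With \eqref{eqn:first.grouping} and \eqref{eqn:second.grouping}, this proves the estimate.

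{\it The look-ahead.} The vectors $(Y,g)_{1:(j+1)}$ and $(Y',g')_{1:j}$ are $\cF_{j+1}$-measurable, and $(Y_i, g_i)_{i > j+1}$ is independent of $\cF_{j+1}$. Conversely, $(Y',g')_{1:(j+1)}$ and $(Y,g)_{1:j}$ are measurable with respect to $\cF_j' \vee \sigma(\hat{V}_{j+1})$. The i.i.d.~sequence $\hat{V}_{j+1}, \hat{U}_{j+2}, \hat{V}_{j+2}, \ldots$ is independent of $\cF_j'$, so $(Y_i', g_i')_{i > j+1}$ is independent of $\cF_j' \vee \sigma(\hat{V}_{j+1})$. This verifies \eqref{eqn:lookahead} in both directions with $l = 1$.
\end{proof}

\section{Bridges and the upper bound} \label{sec:upper}
Inside a block the coupling may look ahead freely. We need a form of the KMT theorem in which the Brownian bridge is independent of the block sum. For Bernoulli steps, see \cite{C12}. We include a proof for bounded steps, based on the random halving scheme of \cite[Section 4]{KMT76} (also see \cite{FSWW26}). It starts from a classical quantile inequality.

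\begin{lemma} \label{lem:quantile}
Let $D = \sum_i \pm a_i$ be a finite sum with independent fair signs, where $|a_i| \leq a$, and let $s^2 = \sum_i a_i^2$. Let $F$ be the distribution function of $D$. If $g \sim \gamma$ and $D = F^{-1}(\Phi(g))$, then $|D - sg| \leq Ca(1 + g^2)$ a.s., where $C$ is universal.
\end{lemma}
\begin{proof}
We may assume $s > 0$ and, by symmetry, $g > 0$, so that $D \geq 0$. Put $\eta = a/s$. Hoeffding's inequality gives $e^{-D^2/(2s^2)} \geq 1 - F(D-) \geq 1 - \Phi(g)$, whence $D \leq 2s(1+g)$. For any fixed $c > 0$, this settles the case $\eta(1+g) \geq c$.

In the remaining case we use Feller's extension of Cram\'er's theorem \cite{F43}. It provides universal constants $c_1, C_1 > 0$ such that
\[
\left| \log \frac{1 - F(sx)}{1 - \Phi(x)} \right| \leq C_1 \eta (1+x)^3 \quad \text{if } x \geq 0 \text{ and } \eta(1+x) \leq c_1.
\]
Let $x_\pm = g \pm C_2\eta(1+g)^2$. The derivative of $-\log(1 - \Phi)$ is at least $(1+x)/4$ for $x \geq 0$. Taking $C_2$ large and then $c$ small, we get $F(sx_+) > \Phi(g)$, and also $F(sx_-) < \Phi(g)$ if $x_- \geq 0$. In all cases $sx_- \leq D \leq sx_+$.
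\end{proof}

\begin{lemma}[Coupling of bridges] \label{lem:bridge}
Let $b = 2^N \geq 2$. One can couple $\xi_{1:b}$ with a Brownian bridge $\mathsf{B}$ on $[0,b]$, independent of $S(b)$, so that
\[
R := \sup_{0 \leq t \leq b} \Big| S(t) - \frac{t}{b} S(b) - \mathsf{B}(t) \Big| \quad \text{satisfies} \quad \bE e^{cR} \leq b^C.
\]
\end{lemma}
\begin{proof}
Let $\zeta = \zeta_{1:b}$ be i.i.d.~copies of $\xi_1$. To each dyadic interval $I \subset (0,b]$ with $|I| \geq 1$ we assign a set $A_I$ of $|I|$ labels, starting from $A_{(0,b]} = \{1, \ldots, b\}$. If $|I| \geq 2$, split $A_I$ into consecutive pairs. For each pair, an independent fair coin decides which label goes to the left half of $I$ and which to the right half. Put $\xi_i = \zeta_l$ if $A_{(i-1,i]} = \{l\}$. The coins are independent of $\zeta$, so $\xi_{1:b}$ has the right law.

For $|I| \geq 2$, let $D_I$ be the sum of the steps in the left half of $I$ minus the sum in the right half. Treat these intervals in order of decreasing length. Given $\zeta$ and all earlier choices, $D_I$ is a sum as in Lemma \ref{lem:quantile}, with $a = 2K$ and $s_I^2 = \sum (\zeta_l - \zeta_{l'})^2$, summed over the pairs in $A_I$. Using an independent uniform variable to split the atoms, we obtain $g_I$ which has conditional law $\gamma$ and is related to $D_I$ as in that lemma. The $g_I$ are then i.i.d.~and independent of $\zeta$. With $Z_I = (s_I^2 - |I|)/\sqrt{|I|}$ we have $|s_I - \sqrt{|I|}| \leq |Z_I|$, so
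\begin{equation} \label{eqn:haar.error}
|D_I - \sqrt{|I|}\, g_I| \leq CK(1 + g_I^2) + |Z_I g_I|.
\end{equation}

Let $T_I$ be the tent function on $I$ with height $1/2$. Define $\mathsf{B}$ as the sum of $\sum_{|I| \geq 2} \sqrt{|I|}\, g_I T_I$ and independent Brownian bridges on the unit intervals. By L\'evy's construction it is a Brownian bridge, and it is independent of $S(b) = \sum_l \zeta_l$. At integer times $S(t) - \frac{t}{b}S(b) = \sum_{|I| \geq 2} D_I T_I(t)$. Hence
\begin{equation} \label{eqn:R.bound}
R \leq K + R_0 + C\max \sum_{r=1}^N (1 + g_{I_r}^2 + Z_{I_r}^2).
\end{equation}
Here $R_0$ is the largest uniform norm of the unit bridges, so $\bE e^{R_0} \lesssim b$, and the maximum is over the $b/2$ chains $I_1 \subset \cdots \subset I_N$ with $|I_r| = 2^r$.

Fix a chain and condition on all the coins. For $y \in \R^N$, the sum $\sum_r y_r Z_{I_r}$ is a centered function of $\zeta$. Changing $\zeta_l$ changes it by at most $4K^2 \sum_r |y_r| 2^{-r/2} \one_{\{l \in A_{I_r}\}}$. The squares of these bounds add up to
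\[
16K^4 \sum_{r,r'} |y_r y_{r'}| 2^{-|r-r'|/2} \lesssim \|y\|^2.
\]
The bounded differences inequality \cite{M89} gives $\bE \exp(\sum_r y_r Z_{I_r}) \leq \exp(C\|y\|^2)$. Averaging over $y$ with i.i.d.~$\mathcal{N}(0, 2c)$ coordinates, we get $\bE \exp(c\sum_r Z_{I_r}^2) \leq (1 - 4cC)^{-N/2} \leq b$ for small $c$. Likewise $\bE \exp(c\sum_r g_{I_r}^2) \leq b$. The lemma follows from \eqref{eqn:R.bound} by H\"older's inequality and summation over the chains.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:tradeoff}]
Let $b$ be the power of two in $(k/6, k/3]$, and put $m = \lceil n/b \rceil$ and $\beta = \kappa/(6\sqrt{b})$. Let $W_j$ be the vector of the steps in $((j-1)b, jb]$, and let $\sqrt{b}\, X_j$ be their sum. Apply Lemma \ref{lem:bridge} independently in each block, to get bridges $\mathsf{B}_j$ and errors $R_j$ with $\|\max_{j \leq m} R_j\|_p \lesssim \log n$. Write $\mathsf{B}_j = \sqrt{b}\, g_j T + \mathsf{B}_j^\circ$, where $T = T_{(0,b]}$ and $\mathsf{B}_j^\circ(b/2) = 0$. Then $X_j$, $g_j$ and $\mathsf{B}_j^\circ$ are independent, and $g_j \sim \gamma$.

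We glue, as a Markov chain, the four i.i.d.~sequences
\[
W, \qquad (X, g, \mathsf{B}^\circ), \qquad (Y, g, \mathsf{B}^\circ), \qquad (Y', g', \mathsf{B}^\circ).
\]
The first link is the one just constructed, and has look-ahead $0$. The second and third are given by Propositions \ref{prop:smoothing} and \ref{prop:skewness}. In these two links the unchanged components are taken independent of the others, so each link has look-ahead $1$. In case (i) we simply put $(Y', g') = (Y,g)$. In case (ii), Proposition \ref{prop:skewness} applies because $|\beta| m^{1/4} \lesssim n^{-1/5}$. Define a Brownian motion by
\[
B((j-1)b + t) = \sqrt{b} \Big( \sum_{i < j} Y_i' + \frac{t}{b} Y_j' + g_j' T(t) \Big) + \mathsf{B}_j^\circ(t), \qquad 0 \leq t \leq b.
\]

By Lemma \ref{lem:composition}, $W$ and $(Y', g', \mathsf{B}^\circ)$ are coupled with look-ahead $2$. Their first $j$ terms generate the same $\sigma$-algebras as $S|_{[0,jb]}$ and $B|_{[0,jb]}$ respectively. So $(S,B)$, restricted to $[0,n]$, has look-ahead $3b \leq k$. Moreover,
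\[
\sup_{t \leq n} |S(t) - B(t)| \leq \max_{j \leq m} R_j + \sqrt{b} \Big( |X - Y|_m + |Y - Y'|_m + \max_{j \leq m} |g_j - g_j'| \Big).
\]
Since $b \asymp k$ and $m \asymp n/k$, it follows that
\[
\cE_p(n,k) \lesssim \Big( 1 + \frac{\sqrt{n}}{k} \Big) \log n + |\kappa| \Big( \frac{n}{k} \Big)^{1/4} + \kappa^2 \frac{n}{k^{3/2}}.
\]
Finally, $n k^{-3/2} \leq (n/k)^{1/4}$ when $k \geq n^{3/5}$.
\end{proof}

\section{Conditional variances and the lower bound} \label{sec:lower}
We now show that the exponent $1/4$ is optimal. The proof follows the gaps between the conditional means and between the conditional variances of the two terminal values. These correspond to the two parts of the cost-to-go in \cite[Section 4]{GW24}. A difference of third moments forces the gaps to fluctuate, while both are controlled by the transport cost.

\begin{proposition} \label{prop:lower}
Let $X_{1:m}$ and $Y_{1:m}$ be i.i.d.~sequences coupled with look-ahead $1$. Suppose that $X_1$ and $Y_1$ have mean $0$, variance $1$ and fourth moments at most $M$, and are bounded in absolute value by $R \geq 2$. If $m \geq R^4$, then
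\[
\bE |X - Y|_m \geq c \, |\bE X_1^3 - \bE Y_1^3| \, m^{1/4},
\]
where $c > 0$ depends only on $M$.
\end{proposition}
\begin{proof}
In this proof the constants depend only on $M$. Write $\bE_j$ for the conditional expectation given $(X_{1:j}, Y_{1:j})$. For $0 \leq j < m$, let $a_j$, $v_j$ and $c_j$ be the mean, the variance and the third central moment of $X_{j+1}$ under $\bE_j$. By \eqref{eqn:lookahead}, the corresponding quantities for $\Sigma = X_1 + \cdots + X_m$ are
\[
\sum_{i \leq j} X_i + a_j, \qquad v_j + (m - j - 1), \qquad c_j + (m - j - 1)\bE X_1^3.
\]
For $1 \leq j < m$, define the innovation $x_j = \bE_j\Sigma - \bE_{j-1}\Sigma = X_j + a_j - a_{j-1}$. It satisfies $|x_j| \leq 3R$ and $\|x_j\|_4 \lesssim 1$. Expanding the square and the cube of $\Sigma - \bE_{j-1}\Sigma = x_j + (\Sigma - \bE_j\Sigma)$ gives the recursions
\[
v_{j-1} + 1 = \bE_{j-1}[v_j + x_j^2], \qquad c_{j-1} + \bE X_1^3 = \bE_{j-1}[c_j + 3x_jv_j + x_j^3].
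\]
Define $a_j'$, $v_j'$, $c_j'$ and $y_j$ in the same way from $Y$, and put
\[
z_j = x_j - y_j, \qquad N_j = z_1 + \cdots + z_j, \qquad \ell_j = v_j - v_j', \qquad \Gamma_j = c_j - c_j'.
\]
Then $\ell_0 = 0$ and $\Gamma_0 = \bE X_1^3 - \bE Y_1^3$. Subtracting the recursions, we get
\begin{align}
\ell_{j-1} - \bE_{j-1}\ell_j &= \bE_{j-1}[z_j(x_j + y_j)], \label{eqn:variance.gap}\\
\Gamma_0 + \Gamma_{j-1} - \bE_{j-1}\Gamma_j &= \bE_{j-1}\big[ z_j(x_j^2 + x_jy_j + y_j^2 + 3v_j') + 3x_j\ell_j \big]. \label{eqn:third.gap}
\end{align}

Consider the martingale $\Delta_j = \bE_j|X - Y|_m$, and let $\delta = \Delta_0$. If $\delta = 0$ then $X = Y$, so we assume $\delta > 0$. We have $|N_j| \leq \Delta_j$ and $|X_j - Y_j| \leq 2\Delta_j$. Put $A_j = X_j + Y_j - a_{j-1} - a_{j-1}'$. Then $\ell_{j-1} = \bE_{j-1}[(X_j - Y_j)A_j]$, and so
\begin{equation} \label{eqn:a.priori}
|\ell_{j-1}| \leq 2\bE_{j-1}[\Delta_j|A_j|] \leq 8R\Delta_{j-1}, \qquad 1 \leq j \leq m.
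\end{equation}
Similarly $|\Gamma_{j-1}| \lesssim R^2\, \bE_{j-1}|X_j - Y_j| \lesssim R^2\Delta_{j-1}$. Let
\[
\tau = \inf\{j: \Delta_j > 2\delta\} \wedge (m-1).
\]
Then $\tau \geq 1$, $\bE\Delta_\tau = \delta$, and $\bE\tau \geq (m-1)/2$ by Doob's maximal inequality.

{\it The gap between the means.} As in \cite[Lemma 2.1]{B73}, we use the identity
\[
\sum_{j < \tau} z_j^2 = 2N_{\tau-1}N_\tau - N_{\tau-1}^2 - 2\sum_{j \leq \tau} N_{j-1}z_j.
\]
The last sum has mean zero, $|N_{\tau-1}| \leq 2\delta$ and $\bE|N_\tau| \leq \delta$. Hence $\bE\sum_{j<\tau} z_j^2 \leq 4\delta^2$ and $\bE|z_\tau| \leq 3\delta$. By the Cauchy-Schwarz inequality and $R^2 \leq \sqrt{m}$,
\begin{equation} \label{eqn:mean.gap}
\bE\sum_{j \leq \tau} |z_jQ_j| \lesssim \delta\sqrt{m} \quad \text{whenever } |Q_j| \lesssim R^2 \text{ and } \|Q_j\|_2 \lesssim 1.
\end{equation}

{\it The gap between the variances.} Let $L_j = \ell_j\one_{\{j < \tau\}}$, so that $L_0 = L_{m-1} = 0$. By \eqref{eqn:variance.gap}, $\bE_{j-1}L_j = L_{j-1} - q_j$, where
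\[
q_j = \bE_{j-1}\big[ z_j(x_j + y_j)\one_{\{j \leq \tau\}} + \ell_\tau\one_{\{j = \tau\}} \big].
\]
Telescoping, we obtain
\begin{equation} \label{eqn:energy}
\begin{split}
\sum_{j=1}^{m-1} \bE(L_j - \bE_{j-1}L_j)^2 &= \sum_{j=1}^{m-1} \bE\big[ L_j^2 - (L_{j-1} - q_j)^2 \big] \leq 2\sum_{j=1}^{m-1} \bE[L_{j-1}q_j] \\
&\leq 2\bE\sum_{j<\tau} |\ell_{j-1}z_j(x_j + y_j)| \\
&\quad + 2\bE\big[ |\ell_{\tau-1}| \big( |z_\tau(x_\tau + y_\tau)| + |\ell_\tau| \big) \big].
\end{split}
\end{equation}
By \eqref{eqn:a.priori}, $|\ell_{\tau-1}| \leq 16R\delta$ and $\bE|\ell_\tau| \leq 8R\delta$. So the last term is $O(R^2\delta^2)$. On $\{j \leq \tau\}$ we have $\Delta_j \leq 2\delta + \Delta_\tau\one_{\{\tau = j\}}$, and \eqref{eqn:a.priori} also gives
\[
|\ell_{j-1}| \leq 4\delta\, \bE_{j-1}|A_j| + 8R\, \bE_{j-1}[\Delta_\tau\one_{\{\tau = j\}}].
\]
Insert this in the sum over $j < \tau$ in \eqref{eqn:energy}. The first part contributes $O(\delta^2\sqrt{m})$, by \eqref{eqn:mean.gap} with $Q_j = (x_j + y_j)\bE_{j-1}|A_j|$. The second part contributes $O(R^2\delta^2)$, because $|z_j(x_j + y_j)| \leq 24R\delta$ for $j < \tau$ and $\bE\Delta_\tau = \delta$. So \eqref{eqn:energy} is $O(\delta^2\sqrt{m})$. Since $\bE_{j-1}x_j = 0$, the Cauchy-Schwarz inequality yields
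\begin{equation} \label{eqn:correlation}
\Big| \bE\sum_{j<\tau} x_j\ell_j \Big| = \Big| \sum_{j=1}^{m-1} \bE[x_j(L_j - \bE_{j-1}L_j)] \Big| \lesssim \sqrt{m} \cdot \delta m^{1/4}.
\end{equation}

{\it The third moments.} Sum \eqref{eqn:third.gap} over $j \leq \tau$ and take expectations. The left hand side becomes $\Gamma_0(1 + \bE\tau) - \bE\Gamma_\tau$. Both $\bE|\Gamma_\tau|$ and $\bE|x_\tau\ell_\tau|$ are $O(R^2\delta)$. Using \eqref{eqn:mean.gap} and \eqref{eqn:correlation} for the other terms, we conclude that
\[
\tfrac{1}{2}|\Gamma_0|\, m \lesssim R^2\delta + \delta\sqrt{m} + \delta m^{3/4} \lesssim \delta m^{3/4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:tradeoff}]
The bound $\log n$ holds for all couplings and goes back to B\'artfai \cite{B66}. For bounded steps the argument is short. Let $l = \lfloor (\log n)/(8K^2) \rfloor$. Then $\bP(B(l) \geq 2Kl) \geq n^{-1/2}$. So, with probability tending to one, $B$ increases by at least $2Kl$ on one of $\lfloor n/l \rfloor$ disjoint intervals of length $l$. The walk increases by at most $Kl$ there, and hence $\sup_{t \leq n}|S(t) - B(t)| \geq Kl/2$.

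Now let $\kappa \neq 0$ and $1 \leq k \leq n$, and consider a coupling with look-ahead $k$. Put $b = \lceil k \rceil$ and $m = \lfloor n/b \rfloor$. Let $\sqrt{b}\, X_j$ and $\sqrt{b}\, Y_j$ be the increments of $S$ and $B$ over $((j-1)b, jb]$. Then $X_{1:m}$ and $Y_{1:m}$ satisfy \eqref{eqn:lookahead} with $l = 1$ in both directions, and $\bE X_1^3 - \bE Y_1^3 = \kappa/\sqrt{b}$.

These variables are sub-Gaussian, uniformly in $b$. Truncate them at a large multiple of $\sqrt{\log n}$, and then center and normalize them. This changes each variable by $O(n^{-3})$ in $L^4$ and preserves \eqref{eqn:lookahead}. The new variables are bounded by some $R \asymp \sqrt{\log n}$. If $m \geq R^4$, Proposition \ref{prop:lower} gives
\[
\bE\sup_{t \leq n}|S(t) - B(t)| \geq \sqrt{b}\; \bE|X - Y|_m \geq c|\kappa| m^{1/4} - O(n^{-1}) \gtrsim (n/k)^{1/4}.
\]
If $m < R^4$, then $(n/k)^{1/4} \lesssim \sqrt{\log n}$ and the first paragraph suffices.
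\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We combine \eqref{eqn:AW} with Theorem \ref{thm:tradeoff}. If $\kappa = 0$, take $k = \sqrt{n}$ for the upper bound, and use $\cE_p(n,k) \geq \cE_p(n,n) \gtrsim \log n$ for the lower bound. If $\kappa \neq 0$, the choice $k = n^{3/5}$ makes both terms in \eqref{eqn:AW} of order $n^{-2/5}$. A larger $k$ increases the first term, and a smaller $k$ does not decrease the second.
\end{proof}

\begin{remark} \label{rmk:extensions}
\begin{itemize}
\item[(i)] The upper bounds in \eqref{eqn:main} hold for every path metric dominated by the uniform norm, including the usual Skorokhod metrics. The lower bounds are asserted only for the uniform norm.
\item[(ii)] Suppose that $\xi_1$ is unbounded but $\bE e^{c|\xi_1|} < \infty$. The proofs in Section \ref{sec:blocks} are unchanged. In the proof of Lemma \ref{lem:bridge}, \eqref{eqn:haar.error} holds with $K$ replaced by $\max_l|\zeta_l|$. As $\zeta_l$, $g_I$ and $Z_I$ have bounded moments of every order, we get $\|\max_{j \leq m} R_j\|_p \leq n^{o(1)}$. For the lower bound at $k = n^{3/5}$ we may truncate at $R \asymp n^{1/20}$. So we still have $\AW_p(\mu_n,\nu) \asymp n^{-2/5}$ if $\kappa \neq 0$, and $\AW_p(\mu_n,\nu) \leq n^{-1/2 + o(1)}$ if $\kappa = 0$.
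\end{itemize}
\end{remark}

\section{Examples} \label{sec:examples}

\begin{example}
For the simple symmetric random walk, Theorem \ref{thm:main} replaces the bound $n^{-1/3}\log n$ of \cite{BBPSZ25} by the exact order $n^{-1/2}\log n$. The dependence between neighboring blocks in Proposition \ref{prop:smoothing} is needed here. Indeed, since $S(b)$ is an integer, $\bE(S(b) - B(b))^2 \geq c$ under any coupling. Coupling blocks of length $b$ independently therefore leaves an $L^2$-error of order at least $b^{-1/2}$ after scaling, and $b/n + b^{-1/2} \geq n^{-1/3}$.
\end{example}

\begin{example}
Let $\xi_1$ be a standardized Bernoulli variable with a fixed parameter $q \neq 1/2$. Then $\kappa = (1 - 2q)/\sqrt{q(1-q)} \neq 0$, and
\[
\frac{\AW_p(\mu_n, \nu)}{\cW_p(\mu_n, \nu)} \asymp \frac{n^{1/10}}{\log n}.
\]
By Theorem \ref{thm:tradeoff}, the KMT accuracy $O(\log n)$ can be attained if and only if the look-ahead is at least of order $n/(\log n)^4$. For a fair coin, look-ahead $\sqrt{n}$ is enough.
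\end{example}

\begin{example}
The faster rate does not require symmetry. If $\sqrt{3}\, \xi_1$ takes the values $-3$, $-1$ and $2$ with probabilities $1/10$, $1/2$ and $2/5$, then $\xi_1$ is standardized and $\kappa = 0$. So $\AW_p(\mu_n, \nu) \asymp \cW_p(\mu_n, \nu)$.
\end{example}

\section{Conclusion} \label{sec:conclusion}
We have found the exact rate in the adapted Donsker theorem for bounded steps, and traced the loss for skewed steps to the fluctuations of a conditional variance. Several questions remain. For unbounded steps with an exponential moment and $\kappa = 0$, the bound $n^{-1/2}\log n$ would follow from an extension of Lemma \ref{lem:bridge}. We have not determined $\cE_p(n,k)$ below the ranges of Theorem \ref{thm:tradeoff}, where higher cumulants may matter. It would also be interesting to find the exact rates for multivariate walks, and for Skorokhod metrics, under which a transfer of variance might be absorbed by a change of time.

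\end{document}
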